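\documentclass[12pt,sort&compress]{elsarticle}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{lmodern,a4wide}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\upshape\bfseries Remark}
\newtheorem{example}[theorem]{\upshape\bfseries Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand*{\qi}{\mathbf{i}}
\newcommand*{\qj}{\mathbf{j}}
\newcommand*{\qk}{\mathbf{k}}
\renewcommand{\vec}[1]{\mathbf{#1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\gap}{gap}
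\DeclareMathOperator{\Span}{span}

\begin{document}

\begin{frontmatter}

\title{Pole Orders and Minimal Degree of\\Spatial Rational Pythagorean Hodograph Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalkan, Scharler, Schröcker and Šír decided when a quaternion polynomial $\A$ and a denominator admit a non-polynomial Pythagorean Hodograph (PH) curve of unrestricted degree. We solve the existence problem with the degree and all pole orders prescribed. For generic $\A$ of degree $a\ge2$, a complex solution with pole orders $n_1,\ldots,n_s$ on the projective line exists if and only if all $n_i\ge2$, at most $6a-6$ of them equal $2$, and the degree $N=\sum n_i$ is at least $2a-1+\max(s,2)$. Up to translation, these curves form a family of dimension $N-s-2a+2$. Every such list of pole orders is realized by real curves for an open set of real $\A$. In particular, the minimal degree for generic $\A$ is $2a+1$, wherever the poles are placed. For arbitrary spatial data we give a dimension formula with a sharp range of validity and decide a conjecture of the above authors on numerator degrees.
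\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

A polynomial or rational curve has a Pythagorean hodograph (PH) if the length of its derivative is again polynomial or rational. Such curves have rational unit tangents, which makes them useful for describing offsets, frames and motions. The polynomial theory began in the plane \cite{farouki90}, was carried to space in \cite{farouki94}, and received its quaternion form in \cite{choi02}; see \cite{farouki08} for an account. A quaternion polynomial $\A$ of degree $a$ defines the direction field $\vec F=\A\qi\A^\ast$, and the integral of $\vec F$ is a PH curve of degree $2a+1$.

Rational PH curves were first obtained as envelopes, in the plane \cite{pottmann95} and then in space \cite{FaroukiSir}. Envelope formulas produce all of them but hide the degree and the denominator of the result. Rational curves can have lower degree than polynomial ones with the same tangent directions. Indeed, \cite{kozak14} contains rational cubics that belong to special polynomials $\A$ of degree two.

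Kalkan, Scharler, Schröcker and Šír \cite{kalkan22} prescribed both $\A$ and the denominator $\alpha$. By their Theorem~4.6, a non-polynomial curve exists precisely if, at some root of $\alpha$ of multiplicity $n$, the first $n+1$ Taylor coefficients of $\vec F$ are linearly dependent. The degree of the numerator is not restricted there, and its behavior is the subject of a conjecture at the end of \cite[Section~5]{kalkan22}.

The closest later work is due to Schröcker and Šír. In \cite{pfd} they found bases and minimal numerator degrees for a denominator with one generic root, and they decomposed every solution into solutions with one root. In \cite{optimal} they described the full solution space, without genericity assumptions, by zero residue conditions, an idea that also appears in \cite{FaroukiSakkalis2019}. Curves with rational arc length and closed curves are treated in \cite{threepaths,closed}. These decompositions do not by themselves determine the possible degrees. The leading terms of the summands can cancel, and more of them cancel when the roots of $\alpha$ are specially placed with respect to $\A$. To our knowledge it was not known how much can be gained in this way.

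We answer this question for generic $\A$ of any degree $a\ge 2$ and for all positions of the poles at once. Count $t=\infty$ as a possible pole, so that the pole orders $n_1,\ldots,n_s$ add up to the degree $N$ of the curve. Theorem~\ref{th:main} lists exactly the pole orders that occur. Apart from local conditions, the only obstruction is
\begin{equation*}
  N\ge 2a-1+\max(s,2).
\end{equation*}
The theorem also gives the dimension of each family and shows that each case occurs for real curves. It follows that, for generic $\A$, no rational PH curve has lower degree than $\int\vec F\,\mathrm dt$.

The proof lets $\vec F$ degenerate to a conic with base points. This strategy is modeled on the degeneration proofs of Brill--Noether theory \cite{eisenbud83}. As in the work of Farkas on de Jonquières divisors \cite{farkas22}, the difficulty is that the marked points, here the poles, may run into the degenerate points. We use no results of these two papers.

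Section~\ref{sec:preliminaries} fixes the notation. In Section~\ref{sec:dimension} we compute dimensions for fixed poles and treat the conjecture of \cite{kalkan22}. The lower bound is prepared in Section~\ref{sec:bound}, and Section~\ref{sec:existence} contains the matching construction and the main theorem. Examples follow in Section~\ref{sec:examples}.

\section{Preliminaries}
\label{sec:preliminaries}

We identify vectorial quaternions with vectors and write $\A^\ast$ for the quaternion conjugate. Throughout,
\begin{equation*}
  a\ge2,\qquad d=2a,\qquad \gamma=d-2 .
\end{equation*}
Let $\mathbb A$ be the complex vector space of polynomials of degree at most $a$ with coefficients in $\H\otimes\C$. Its elements in $\H[t]$ are called \emph{real}. A property is \emph{generic} if it holds on a non-empty Zariski open set. It then holds for all real data outside a proper algebraic subset.

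Let $P_m$ be the space of complex polynomials of degree at most $m$. We regard them as binary forms on $\PP^1=\C\cup\{\infty\}$. Thus the Taylor coefficients $g_0(p),g_1(p),\ldots$ of $g\in P_m$ at $p=\infty$ are those of $t^mg(1/t)$ at $0$.

For $\A\in\mathbb A$ put $\vec F=\A\qi\A^\ast$. Denote its Taylor coefficients by $\vec f_l(p)$ and the span of its components by $V\subset P_d$. Unless $\vec F$ arises as a limit, we assume that $\vec F$ has no zero on $\PP^1$ and that $\dim V=3$. For real $\A$, the first assumption says that $\A$ has degree $a$ and is reduced with respect to $\qi$ in the sense of \cite{kalkan22}. The second excludes planar curves. Note that $\dim P_d/V=\gamma$.

\begin{definition}
A \emph{solution} is a rational curve $\vec r\in\C(t)^3$ with $\vec r'\times\vec F=0$. A non-constant solution is of \emph{type} $\vec n=(n_1,\ldots,n_s)$ if it has exactly $s$ poles on $\PP^1$, of orders $n_1,\ldots,n_s$. Its \emph{degree} is $N=\sum n_i$ and its \emph{weight} is $w=\sum(n_i-1)=N-s$.
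\end{definition}

The real solutions for real $\A$ are the spatial rational PH curves, or equivalently the trajectories of the origin under rational framing motions \cite{kalkan22}. If $\vec r=\vec b/\alpha$ is reduced, then $N=\max(\deg\vec b,\deg\alpha)$. The type consists of the multiplicities of the roots of $\alpha$ and, if it is positive, the number $\deg\vec b-\deg\alpha$.

A Möbius substitution acts on the Taylor coefficients of order at most $n$ of a form by an invertible triangular matrix. We may therefore move $\infty$ to any convenient position.

Every solution satisfies $\vec r'=\lambda\vec F$ with a rational function $\lambda$. Suppose that $\vec r$ has poles of order at most $n_i$ at distinct points $p_i$ and no others. Let $\beta_i\in P_1\setminus\{0\}$ vanish at $p_i$. Since $\vec F$ has no zeros, comparing orders at all points of $\PP^1$ gives
\begin{equation}
  \label{eq:lambda}
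  \lambda=\frac{\mu}{\prod_i\beta_i^{n_i+1}},\qquad \mu\in P_{N+s-d-2}.
\end{equation}

We also need the classical properties of Wronskians. The non-zero elements of a $k$-dimensional space $U\subset P_m$ have exactly $k$ different vanishing orders $o_0<\cdots<o_{k-1}$ at a point $p$. The Wronskian of a basis is a non-zero form of degree $k(m+1-k)$ that vanishes at $p$ to order $\sum(o_i-i)$. In particular,
\begin{equation*}
  \Delta=\det(\vec F,\vec F',\vec F'')
\end{equation*}
is a form of degree $3\gamma$. We call its zeros \emph{inflection points}. Let $\Omega_0\subset\mathbb A$ be the Zariski open set where $\Delta$ has $3\gamma$ simple zeros. It is non-empty by Lemma~\ref{lem:family} below. For $\A\in\Omega_0$ the orders of $V$ are $(0,1,3)$ at inflection points and $(0,1,2)$ elsewhere, so both assumptions on $\vec F$ hold.

Finally, $W(g)$ denotes the Wronskian of the three components of $\vec F$ and a polynomial $g$. The linear map $W$ has kernel $V$ and sends $P_d$ to forms of degree $4(d-3)$.

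\section{Rational PH Curves with Prescribed Poles}
\label{sec:dimension}

Let $D=\sum n_p\,p$ be a finite formal sum of points of $\PP^1$ with positive integer coefficients. We write $\ell(D)$ for the dimension, modulo constant curves, of the space of solutions whose poles are bounded by $D$. If $\A$ is real and $D$ is invariant under complex conjugation, this space has a real basis.

Define the spaces of \emph{relations}
\begin{equation*}
  K_p(n)=\Bigl\{(c_0,\ldots,c_n)\in\C^{n+1}\Bigm|\sum_l c_l\vec f_l(p)=0\Bigr\}
  \quad\text{and put}\quad
  \delta(D)=\sum_p\dim K_p(n_p).
\end{equation*}
The dimension of $K_p(n)$ is the number of integers in $[0,n]$ that are not orders of $V$ at $p$. A relation acts on polynomials by $g\mapsto\sum c_lg_l(p)$ and annihilates $V$. Adding these functionals gives a linear map
\begin{equation*}
  \Phi_D\colon\bigoplus_pK_p(n_p)\to(P_d/V)^\ast .
\end{equation*}
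The spaces $K_p(n)$ express the zero residue conditions of \cite{optimal}. The map $\Phi_D$ accounts for the degree.

\begin{lemma}
\label{lem:kernel}
Modulo constants, the space of solutions with poles bounded by $D$ is isomorphic to $\ker\Phi_D$. The pole at $p$ has order exactly $n_p$ if and only if the last entry of the relation at $p$ is non-zero.
\end{lemma}

\begin{proof}
We may assume that $\infty$ does not occur in $D$. By \eqref{eq:lambda} we have $\deg\lambda\le-d-2$, hence
\begin{equation}
  \label{eq:pfd}
  \lambda=\sum_p\sum_{l=0}^{n_p}c_{p,l}(t-p)^{-l-1}.
\end{equation}
For any function of this form, $\res_p\lambda g=\sum_lc_{p,l}g_l(p)$. So $\lambda\vec F$ has a rational primitive if and only if $c_p\in K_p(n_p)$ for all $p$. The coefficient of $t^{-j-1}$ in the expansion of $\lambda$ at $\infty$ is $\sum_p\res_p\lambda t^j$. Therefore
\begin{equation}
  \label{eq:degree}
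  \deg\lambda\le-j-2\iff\sum_p\res_p\lambda g=0\quad\text{for all }g\in P_j .
\end{equation}
The case $j=d$ gives the first claim. The second follows from $\vec F(p)\neq0$.
\end{proof}

\begin{lemma}
\label{lem:generic-poles}
Let $U\supset V$ be a finite-dimensional space of polynomials and let $n_1,\ldots,n_s\ge2$. For generic $(p_1,\ldots,p_s)\in\C^s$, the subspace of $U$ annihilated by all $K_{p_i}(n_i)$ has dimension $\max(3,\dim U-\sum(n_i-2))$.
\end{lemma}

\begin{proof}
Let $\Delta(p)\ne0$ and $g\in U\setminus V$. After subtracting an element of $V$, the polynomial $g$ has order $o\ge3$ at $p$. It is annihilated by $K_p(n)$ if and only if $o>n$, and $W(g)$ has order $o-3$. Thus the condition on $g$ is that $W(g)$ vanishes at $p$ to order at least $n-2$. At all but finitely many points the orders of the space $W(U)$ are $0,1,2,\ldots$ without gaps. This proves the case $s=1$.

Repeating the argument with the annihilated subspace in place of $U$ gives one tuple with the stated dimension. This dimension is the smallest possible for tuples that avoid the inflection points, so it is the generic one.
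\end{proof}

\begin{theorem}
\label{th:dimension}
For every $D$ we have $\ell(D)=\delta(D)-\rank\Phi_D\ge\delta(D)-2a+2$. Moreover:
\begin{enumerate}
\item If $\delta(D)>8a-12$, then $\ell(D)=\delta(D)-2a+2$.
\item For every $\A\in\Omega_0$ this equality fails for some $D$ with $\delta(D)=8a-12$. For real $\A$, this $D$ can be chosen invariant under conjugation.
\item For fixed multiplicities and generic points, $\ell(D)=\max(0,\delta(D)-2a+2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first formula is Lemma~\ref{lem:kernel}, and Item~3 is Lemma~\ref{lem:generic-poles} for $U=P_d$.

If $\Phi_D$ is not surjective, some $g\in P_d\setminus V$ is annihilated by all $K_p(n_p)$. Then $g$ agrees at $p$ up to order $n_p$ with an element of $V$. Hence the one order $o_i$ of $V+\C g$ that is not an order of $V$ exceeds $n_p$. Since $o_i-i$ counts the non-orders below $o_i$, the form $W(g)$ vanishes at $p$ to order at least $\dim K_p(n_p)$. Summation gives $\delta(D)\le4(d-3)=8a-12$, which proves Item~1.

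Let $\A\in\Omega_0$. At every point there is a $g\in P_d$ for which $V+\C g$ has orders $(0,1,2,3)$. So the forms in $W(P_d)$ have no common zero. By Bertini's theorem, $W(g)$ has $8a-12$ simple zeros for generic $g$, and none of them is an inflection point. Let $D$ be three times their sum. Then $\delta(D)=8a-12$, and the image of $\Phi_D$ annihilates $g$ by the proof of Lemma~\ref{lem:generic-poles}. For real $\A$ we take $g$ real.
\end{proof}

\begin{remark}
Write $\delta(\alpha)$ for the value of $\delta$ on the zeros of $\alpha$, counted with multiplicity. If $n\ge d$, then $K_\infty(n)$ alone maps onto $(P_d/V)^\ast$. Hence the solutions with denominator $\alpha$, taken modulo polynomial solutions, form a space of dimension $\delta(\alpha)$, as can also be read from \cite{optimal}. The criterion of \cite[Theorem~4.6]{kalkan22} is $\delta(\alpha)>0$. Neither this argument nor Lemma~\ref{lem:kernel} uses $\dim V=3$.
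\end{remark}

Let $\A$ and $\alpha$ be real with $\delta(\alpha)>0$. The least degree of $\vec b$ for which $\vec b/\alpha$ is a non-constant polynomial solution is $\deg\alpha+d+1$. Subtract from it the least degree of $\vec b$ for which $\vec b/\alpha$ is a non-polynomial solution, and call the difference $\gap(\alpha)$. It was conjectured in \cite{kalkan22} that this difference grows with the multiplicities and with the number of roots that satisfy the criterion. One generic root is covered by \cite[Section~3.1]{pfd}.

\begin{corollary}
\label{cor:gap}
The function $\Gamma(\delta)=1+\min\{j\mid\dim(P_j+V)/V\ge\delta\}$ is strictly increasing for $\delta\ge1$, and
\begin{equation*}
  \gap(\alpha)\ge\Gamma(\delta(\alpha))\ge\delta(\alpha).
\end{equation*}
For fixed multiplicities and generic roots, the first inequality is an equality. If $\infty$ is not an inflection point, then $\Gamma(\delta)=\delta$ for $\delta\le\gamma$ and $\Gamma(\delta)=\delta+3$ otherwise.
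\end{corollary}

\begin{proof}
The least numerator degree among the translates of a solution is $\deg\alpha+\deg\lambda+d+1$. To minimize it over non-polynomial solutions we may drop the polynomial part of $\lambda$, so that $\lambda$ has the form \eqref{eq:pfd}. By \eqref{eq:degree}, $\gap(\alpha)-1$ is the least $j$ for which $\bigoplus_pK_p(n_p)\to((P_j+V)/V)^\ast$ is injective. This gives the first inequality. Lemma~\ref{lem:generic-poles} with $U=P_j+V$ gives generic equality.

The dimension of $(P_j+V)/V$ grows by one with $j$, except when $j$ is the degree of an element of $V$. If $\infty$ is not an inflection point, these degrees are $d-2$, $d-1$ and $d$. The remaining claims follow.
\end{proof}

Thus the conjecture is true for generic roots, and for all roots it is true as a lower bound. Strict growth can fail for special roots (Example~\ref{ex:gap}).

\section{A Lower Bound for the Degree}
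\label{sec:bound}

If $\delta(D)\le\gamma$, generic poles admit no non-constant solution, but special poles may. To control all positions of the poles we let $\A$ degenerate. In this section $\eps$ runs through a sequence of positive numbers tending to zero.

\begin{lemma}
\label{lem:family}
Let $z_1,\ldots,z_\gamma\in\C$ be distinct, $\Pi=\prod(t-z_j)$ and $\vec Q=(1,2t,t^2-1)$. There is a family $\widehat\A_\eps\in\mathbb A$ such that every sequence $\A_\eps=\widehat\A_\eps+O(\eps^2)$ has the following properties.
\begin{enumerate}
\item After a fixed linear change of coordinates in $\C^3$ we have $\vec F_\eps\to\Pi\vec Q$.
\item For each $j$ and $\tau=t-z_j$, the components of $\tau\vec F_\eps/\Pi$ span the same space as
\begin{equation}
  \label{eq:local}
  \tau+\eps h_1,\qquad\tau^2+\eps h_2,\qquad\tau^3+\eps h_3 .
\end{equation}
Here the $h_i$ depend on $\eps$, are holomorphic and converge uniformly on a fixed disc around $\tau=0$, and $h_3(0)\to\kappa\neq0$.
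\item $\A_\eps\in\Omega_0$ for small $\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $\H\otimes\C$ with the complex $2\times2$ matrices so that $\qi$ is diagonal. Conjugation becomes the adjugate. If $\A$ has columns $(x_1,x_2)$ and $(y_1,y_2)$, then in suitable coordinates $\vec F=(x_1y_1,\,x_1y_2+x_2y_1,\,x_2y_2)$.

Write $\Pi=\Pi_1\Pi_2$ with monic factors of degree $a-1$ and put
\begin{equation*}
  u=t+1+\eps\,\Pi_1'/\Pi_1,\qquad v=t-1+\eps\,\Pi_2'/\Pi_2 .
\end{equation*}
Let $\widehat\A_\eps$ have the columns $\Pi_1\cdot(1,u)$ and $\Pi_2\cdot(1,v)$. Its field is $\Pi\cdot(1,u+v,uv)$. Hence $\vec F_\eps=\Pi\vec Q+\eps\vec G+O(\eps^2)$ with a polynomial $\vec G$ that satisfies $\vec G(z_j)=\Pi'(z_j)(0,1,z_j\mp1)$. We obtain
\begin{equation*}
  \det(\vec Q,\vec Q',\vec G)(z_j)=\mp2\Pi'(z_j)\ne0 .
\end{equation*}
The constant linear map that takes $\vec Q$ to $(1,\tau,\tau^2)$ now gives Item~2.

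Substitute $\tau=\eps^{1/3}\sigma$ in \eqref{eq:local} and divide the three functions by $\eps^{1/3}$, $\eps^{2/3}$ and $\eps$. They converge locally uniformly to $\sigma$, $\sigma^2$ and $\sigma^3+\kappa$, whose Wronskian is $2(\sigma^3+\kappa)$. By Hurwitz's theorem, $\Delta_\eps$ has three simple zeros near each $z_j$. These are all of its $3\gamma$ zeros.
\end{proof}

Fix such a sequence and integers $n_1,\ldots,n_s\ge2$. Suppose that each $\A_\eps$ has a non-constant solution $\vec r_\eps$ with poles bounded by $\sum n_ip_{i,\eps}$, where the $p_{i,\eps}$ are distinct. Scale the solutions so that in \eqref{eq:lambda} the coefficient vectors of $\mu_\eps$ and $\beta_{i,\eps}$ have norm one. Along a subsequence they converge, and we obtain non-zero rational functions
\begin{equation*}
  \lambda=\mu\Big/\prod_i\beta_i^{n_i+1}\qquad\text{and}\qquad\psi=\lambda\Pi .
\end{equation*}
We call the limits of the $p_{i,\eps}$ \emph{cluster points}. For a cluster point $q$, let $s_q$ be the number of indices with $p_{i,\eps}\to q$, and let $w_q\ge1$ be the sum of $n_i-1$ over these indices. The next lemma says that the weight does not increase in the limit, even at the points $z_j$.

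\begin{lemma}
\label{lem:cluster}
We have
\begin{equation}
  \label{eq:psi-limit}
  \psi=\psi_\infty+\sum_{q\ne\infty}\ \sum_{l=4}^{w_q+2}c_{q,l}(t-q)^{-l},
\end{equation}
where $q$ runs through the cluster points. Here $\psi_\infty$ is a polynomial of degree at most $w_\infty-2$ if $\infty$ is a cluster point, and zero otherwise.
\end{lemma}

\begin{proof}
Translate the curves so that they vanish at a fixed parameter that is not a cluster point. Away from the cluster points they then converge locally uniformly to a curve $\vec r$ with $\vec r'=\psi\vec Q$. Being a single-valued primitive of a rational function, $\vec r$ is rational. The function $h=\det(\vec Q,\vec Q',\vec r)$ satisfies
\begin{equation*}
  h'''=\det(\vec Q,\vec Q',\vec Q'')\,\psi=4\psi .
\end{equation*}
So the principal parts of $\psi$ have no terms of order $-1$, $-2$ or $-3$. We must show that the pole order of $\psi$ at a finite cluster point $q$ is at most $w_q+2$.

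\emph{Case 1: $\Pi(q)\ne0$ or $s_q\ge3$.} We use $f_\eps=\det(\vec F_\eps,\vec F_\eps',\vec r_\eps)$, the function that locates the osculating plane in the envelope construction of \cite{FaroukiSir,kozak14}. Since $\vec r_\eps'$ is parallel to $\vec F_\eps$,
\begin{equation*}
  f_\eps''=\det(\vec F_\eps',\vec F_\eps'',\vec r_\eps)+\det(\vec F_\eps,\vec F_\eps''',\vec r_\eps).
\end{equation*}
Thus $f_\eps$ has a pole of order at most $n_i-2$ at $p_{i,\eps}$. Multiply $f_\eps$ by the factors $(t-p_{i,\eps})^{n_i-2}$ that belong to $q$ and apply the maximum principle on a small disc. It follows that the limit $\Pi^2h$ of $f_\eps$ has a pole of order at most $w_q-s_q$ at $q$. The pole order of $h$ is then at most $w_q-s_q$ if $\Pi(q)\ne0$, and at most $w_q-s_q+2$ otherwise. In the present case it is at most $w_q-1$, as required.

\emph{Case 2: $\Pi(q)=0$ and $s_q\le2$.} By its definition, $\psi$ has a pole of order at most $w_q+2s_q-1$ at $q$, with equality only if $\mu(q)\ne0$. So we only have to exclude that $s_q=2$ and $\mu(q)\neq0$.

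Assume this happens. In the coordinate $\tau=t-q$ let the two poles be $p$ and $p+\rho$, with multiplicities $n$ and $m$. Then $R=|p|+|\rho|$ is positive and tends to zero. We have
\begin{equation*}
  \lambda_\eps\Pi/\tau=\frac{H_\eps(\tau)}{(\tau-p)^{n+1}(\tau-p-\rho)^{m+1}},
\end{equation*}
where $H_\eps$ converges uniformly near $0$ to a holomorphic function that does not vanish at $0$. With $\tau=p+\rho\sigma$ define the linear functional
\begin{equation*}
  E(g)=\frac{\oint g\,H_\eps\,\sigma^{-n-1}(1-\sigma)^{-m-1}\,\mathrm d\sigma}{\oint H_\eps\,\sigma^{-n-1}(1-\sigma)^{-m-1}\,\mathrm d\sigma},
\end{equation*}
where both integrals are taken over $|\sigma|=1/2$. The residue of $\sigma^{j-n-1}(1-\sigma)^{-m-1}$ at $0$ is $\binom{n+m-j}{m}$. Hence the denominator has a non-zero limit, $|E(g)|\le C\max_{|\tau|\le R}|g|$ with $C$ independent of $\eps$, and
\begin{equation}
  \label{eq:variance}
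  E(\sigma^2)-E(\sigma)^2\to\frac{n(n-1)}{(n+m)(n+m-1)}-\frac{n^2}{(n+m)^2}=\frac{-nm}{(n+m)^2(n+m-1)}\ne0 .
\end{equation}

The residue of $\lambda_\eps\vec F_\eps$ at $p$ vanishes, so $E$ annihilates the functions \eqref{eq:local}. Since $E(h_3)\to\kappa\ne0$, the third one gives $\eps=O(R^3)$. The other two then give $E(\tau)=O(R^3)$ and $E(\tau^2)=O(R^3)$. From
\begin{equation*}
  \rho^2\bigl(E(\sigma^2)-E(\sigma)^2\bigr)=E(\tau^2)-E(\tau)^2
\end{equation*}
and \eqref{eq:variance} we get $\rho=O(R^{3/2})$. Then also $p=E(\tau)-\rho E(\sigma)=O(R^{3/2})$. So $R=O(R^{3/2})$, a contradiction.

It remains to consider $\infty$. If it is not a cluster point, then $\deg\psi\le\gamma-d-2=-4$. Otherwise substitute $1/t$ for $t$. This replaces $\psi$ by $-t^{-4}\psi(1/t)$ and $\Pi$ by $t^\gamma\Pi(1/t)$, which does not vanish at $0$. The argument of Case~1 gives $\deg\psi+4\le w_\infty+2$.
\end{proof}

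We now count parameters in \eqref{eq:psi-limit}. To bound dimensions as well, we allow some poles to be prescribed. For $I\subset\{1,\ldots,s\}$ and $e\ge1$ let
\begin{equation*}
  S(\vec n,I,e)\subset\Omega_0\times(\PP^1)^I
\end{equation*}
be the set of those $(\A,(p_i)_{i\in I})$ that can be completed to distinct points $p_1,\ldots,p_s$ with $\ell(\sum n_ip_i)\ge e$. It is the projection of a set defined by rank conditions, hence constructible.

\begin{lemma}
\label{lem:count}
If all $n_i\ge2$ and $S(\vec n,I,e)$ is Zariski dense, then $w\ge\gamma+|I|+e$.
\end{lemma}

\begin{proof}
Choose complex numbers $z_1,\ldots,z_\gamma$, $\zeta_1,\ldots,\zeta_{e-1}$ and $y_i$, $i\in I$, that are algebraically independent over $\mathbb Q$. A Zariski dense constructible set is dense in the usual topology. Therefore $S(\vec n,I,e)$ contains a sequence with $\A_\eps=\widehat\A_\eps+O(\eps^2)$ and $p_{i,\eps}\to y_i$ for $i\in I$. Since $\ell\ge e$, we can choose non-constant solutions whose numerators $\mu_\eps$ vanish at $\zeta_1,\ldots,\zeta_{e-1}$.

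Form the limit $\psi$ and scale it so that one of the coefficients in \eqref{eq:psi-limit} equals one. Let $\mathbb K$ be the field generated over $\mathbb Q$ by these coefficients and the finite cluster points. A cluster point $q$ contributes at most $w_q-1$ coefficients. Hence the transcendence degree of $\mathbb K$ is at most $\sum_qw_q-1=w-1$.

Each of the chosen numbers is a cluster point or a zero of $\psi\in\mathbb K(t)\setminus\{0\}$. So all of them are algebraic over $\mathbb K$, and $\gamma+(e-1)+|I|\le w-1$.
\end{proof}

\section{Existence of Solutions of Given Type}
\label{sec:existence}

\begin{definition}
A type $\vec n=(n_1,\ldots,n_s)$ is \emph{admissible} if all $n_i\ge2$, at most $6a-6$ of them equal $2$, and $N\ge2a-1+\max(s,2)$.
\end{definition}

For $s\ge2$ the last condition reads $w\ge\gamma+1$. For a type with all $n_i\ge 2$, let $s_2$ be the number of entries equal to $2$. We list the other $s_+=s-s_2$ entries first and put
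\begin{equation*}
  w_+=\sum_{i\le s_+}(n_i-1)=w-s_2,\qquad\delta(\vec n)=s_2+\sum_{i\le s_+}(n_i-2)=w-s_+ .
\end{equation*}
If $\A\in\Omega_0$ and the double poles lie at inflection points, then $\delta(\sum n_ip_i)=\delta(\vec n)$.

The difficult types are those with $\delta(\vec n)\le\gamma$. We obtain them by reversing the degeneration. Consider the functions
\begin{equation}
  \label{eq:psi}
  \psi=\sum_{i\le s_+}\sum_{l=4}^{n_i+1}c_{i,l}(t-p_i)^{-l},\qquad p_i\text{ distinct},\quad c_{i,n_i+1}\ne0 .
\end{equation}
The derivatives of $\psi$ with respect to its $w_+$ parameters $p_i$, $c_{i,l}$ form a basis of
\begin{equation*}
  T=\Span\{(t-p_i)^{-l}\mid i\le s_+,\ 4\le l\le n_i+2\}.
\end{equation*}
We call a set of zeros of $\psi$ \emph{free} if the evaluations at these zeros are linearly independent on $T$.

\begin{lemma}
\label{lem:free}
Let $e\ge0$ be even. Assume that $s_+\ge2$ and $e\le w_+-1$, or that $s_+=1$ and $e\le w_+-2$. Then some function \eqref{eq:psi} with real parameters has a free set of $e$ non-real zeros that is invariant under conjugation.
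\end{lemma}

\begin{proof}
For $s_+=1$ we have $\psi=g/(t-p_1)^{n_1+1}$, where $g\in P_{w_+-2}$ is arbitrary with $g(p_1)\neq0$. The claim follows by polynomial interpolation. If $s_+=2$ and $n_1=n_2=3$, then $e\le2$. The zeros of $\psi=(t-1)^{-4}+(t+1)^{-4}$ are simple and non-real, and any two are free because $\psi',t\psi'\in T$. We treat the remaining cases in three steps.

\emph{Step 1: For generic parameters some $w_+-1$ zeros are free.} Generically $\deg\psi=-4$. The finite zeros form a level set of the non-constant function $(t-p_1)^4\psi-c_{1,4}$, so they are simple for generic $c_{1,4}$. Suppose that $\chi\in T$ vanishes at all of them. Then
\begin{equation*}
  \chi/\psi=\theta_0+\sum_j\frac{\theta_j}{t-p_j}
\end{equation*}
with constants $\theta_j$. The coefficient of $(t-p_i)^{-3}$ in $\chi$ is zero, which means
\begin{equation*}
  \sum_{j\ne i}\theta_j\sum_lc_{i,l}(p_j-p_i)^{2-l}=0,\qquad i=1,\ldots,s_+ .
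\end{equation*}
The determinant of this system is a rational function of the parameters. To see that it is non-zero, set $c_{i,4}=1$ and all other $c_{i,l}=0$. The matrix then has zero diagonal and entries $(p_i-p_j)^{-2}$ elsewhere. It is regular for two and for three points. In general we group the points into pairs and at most one triple and move the groups far apart. So, generically, $\chi$ is a multiple of $\psi$, and the evaluations have rank $w_+-1$.

\emph{Step 2: Any $e$ zeros are free.} Fix generic real points $p_i$. The functions $(t-p_i)^{-l}$, $4\le l\le n_i+1$, map $\PP^1$ onto a curve that spans a projective space of dimension at least two. This map is birational. If some $n_i\ge4$, then $t-p_i$ is a quotient of coordinates. Otherwise $s_+\ge3$, and the function field of the curve contains $u_2^4$ and $u_3^4$, where $u_j=(t-p_1)/(t-p_j)$. Every proper subfield of $\C(t)$ that contains $\C(u_2^4)$ lies in $\C(u_2^2)$. But $u_3^4\notin\C(u_2^2)$ because it is unramified at $p_2$.

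The zeros of $\psi$ thus correspond to a hyperplane section. We use the following form of the uniform position principle \cite[Chapter~III, \S1]{acgh}: the monodromy group of the generic hyperplane section of an irreducible non-degenerate complex curve in $\PP^r$, $r\ge2$, is the full symmetric group. Hence the variety of generic coefficients $(c_{i,l})$ together with an ordered $e$-tuple of distinct zeros is irreducible. By Step~1, the tuples that are not free form a proper closed subset. Its dimension is smaller than that of the coefficient space. So for generic coefficients all $e$-tuples are free.

\emph{Step 3: There are enough non-real zeros.} Let $m_i$ be the largest even number not exceeding $n_i+1$. The function $(t-p_1)^{-4}+\sum(t-p_i)^{-m_i}$ is positive on $\R$. It therefore has $\sum m_i-4$ non-real zeros, counted with multiplicity. This number is even and at least $w_++s_+-4\ge w_+-2$, hence at least $e$. A small generic real perturbation of the coefficients keeps these zeros non-real, and Step~2 applies to it.
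\end{proof}

An odd number of double poles requires a real inflection point. The next lemma provides such points.

\begin{lemma}
\label{lem:flex}
Let $X\subset\R$ have at most $\min(2,a-1)$ elements, let $c_x\in\R$ for $x\in X$, and let $\A_0\in\mathbb A$ be real. Assume for every $x\in X$ that $\A_0=(t-x)\mathcal B$, where the value and the derivative of $\mathcal B\qi\mathcal B^\ast$ at $x$ are linearly independent. Then $\A_0$ is the limit of real polynomials in $\mathbb A$ that have, for every $x\in X$, a simple real inflection point $q_x\to x$ and a relation in $K_{q_x}(2)$ that tends to $(c_x,1,0)$.
\end{lemma}

\begin{proof}
By approximation we may assume $c_x\ne0$. Consider one point, say $x=0$, and write $c=c_x$. The spaces of relations do not change if we multiply $\A_0$ from the left by a non-zero quaternion or from the right by a non-zero element of $\R+\R\qi$. So we may assume
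\begin{equation*}
  \mathcal B=\qi+(b_0+b_1\qi+b_2\qj)t+O(t^2).
\end{equation*}
Then $\mathcal B\qi\mathcal B^\ast=\qi+2(b_1\qi+b_2\qj)t+O(t^2)$, whence $b_2\ne0$. Put
\begin{equation*}
  \eta=cb_2\eps^2,\qquad\xi=1-\eta^2+2\eps b_0,\qquad\A_\eps=\A_0+\eps+\eta\qj t-(\eta/\eps)\qk t^2 .
\end{equation*}
The Taylor coefficients of $\vec F_\eps$ at $0$ are
\begin{equation*}
  \vec f_0=\eps^2\qi,\quad\vec f_1=-2\eps\eta\qk,\quad\vec f_2=\xi\qi-2\eps b_2\qk,\quad\vec f_3=2(b_1\qi+b_2\qj)+o(1).
\end{equation*}
For small $\eps>0$ the orders at $0$ are $(0,1,3)$, and $(c\xi,1,-c\eps^2)$ is a relation with the required limit.

If $X$ contains a second point $x'$, then $a\ge3$. We add a multiple of $t^3$ to the perturbation so that it vanishes at $x'$. The four formulas above stay valid, and so does the hypothesis at $x'$. Then we repeat the construction at $x'$ with a much smaller perturbation. The first inflection point is a simple real zero of $\Delta$, so it persists, and its relation changes arbitrarily little.
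\end{proof}

\begin{lemma}
\label{lem:real}
Let $\vec n$ be admissible with $\delta(\vec n)\le\gamma$. Then the set of real $\A\in\Omega_0$ that have a real solution of type $\vec n$ has interior points.
\end{lemma}

\begin{proof}
The assumptions imply $s\ge2$, $s_+\ge1$ and $1\le\gamma-s_2\le w_+-1$. Put $\nu=1$ if $s_2$ is odd. If $s_2$ is even, put $\nu=0$ for $s_+\ge2$ and $\nu=2$ for $s_+=1$. Since $\gamma$ is even, the numbers $s_2-\nu$ and $e=\gamma-s_2-\nu$ are even and non-negative. Moreover $e\le w_+-1-\nu$.

\emph{The degenerate data.} Lemma~\ref{lem:free} gives a real function $\psi$ and a free set $Z$ of $e$ zeros. The elements $\chi\in T$ that vanish on $Z$ form a space of dimension at least $\nu+1$. The corresponding functions $(\chi/\psi)'$ form a space of dimension at least $\nu$. Hence, for a generic set $X$ of $\nu$ real numbers, the functions
\begin{equation}
  \label{eq:independent}
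  \psi(z)\quad(z\in Z),\qquad(\psi'/\psi)(x)\quad(x\in X)
\end{equation}
of the parameters in \eqref{eq:psi} have independent differentials at the chosen $\psi$. Choose also a conjugation invariant set $Y$ of $s_2-\nu$ non-real numbers. We let $X$ and $Y$ avoid the zeros and poles of $\psi$.

Let $\mathcal R$ be a polynomial over $\R+\R\qi$ with $\mathcal R\mathcal R^\ast=\prod_{z\in Y\cup Z}(t-z)$ and put
\begin{equation*}
  \A_0=(t+\qi+\qj)\,\mathcal R\prod_{x\in X}(t-x),\qquad\Pi=\mathcal R\mathcal R^\ast\prod_{x\in X}(t-x)^2 .
\end{equation*}
Then $\deg\A_0=a$, $\deg\Pi=\gamma$ and $\vec F_0=\Pi\cdot(t^2\qi+2\qj-2t\qk)$, so that $V_0=\Pi P_2$. Set $h_x=(t-x)^2\psi/\Pi$ and fix the constants $c_x=h_x'(x)/h_x(x)$.

\emph{The perturbed data.} Suppose that the lemma is false. Take a real sequence $\A_\eps\to\A_0$ from Lemma~\ref{lem:flex}. After arbitrarily small real changes, its members lie in $\Omega_0$ and have no real solution of type $\vec n$, while the conclusion of Lemma~\ref{lem:flex} still holds.

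The forms $\Delta_\eps$ tend to a non-zero multiple of $\Pi^3$. So for $y\in Y$ there are inflection points $q_y\to y$, which we choose in conjugate pairs. For $\vec F_0$ the space $K_y(2)$ is spanned by $(1,0,0)$. Hence the relations at $q_y$, normalized to have first entry one, tend to $(1,0,0)$.

\emph{The equations.} Our unknowns are real points $p_i$ and real relations in $K_{p_i}(n_i)$ for $i\le s_+$, real multiples $b_x$ of the relations at $q_x$, and multiples $b_y=\overline{b_{\bar y}}$ of the relations at $q_y$. Near the poles of $\psi$ we have $\Delta_0\ne0$. So a relation there is an analytic function of $p_i$, of $\A$ and of its entries of index $3,\ldots,n_i$, and we use these entries as coordinates. Since $P_{\gamma-1}$ is a complement of $V_0$ in $P_d$, it is also a complement of $V_\eps$. By Lemma~\ref{lem:kernel} we need the sum of all the functionals to vanish on $P_{\gamma-1}$. These are $\gamma$ real analytic equations. They converge, together with their derivatives, to a limit system for $\vec F_0$.

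Write a vector $(c_0,\ldots,c_{n_i})$ as $\lambda_i=\sum c_l(t-p_i)^{-l-1}$. It is a relation for $\vec F_0$ if and only if the principal part of $\lambda_i\Pi$ has no terms of order $-1$, $-2$ or $-3$. The sum of these principal parts is a function \eqref{eq:psi}, and its parameters serve as coordinates in the limit. The limit system is
\begin{equation*}
  \sum_i\res_{p_i}\frac{\psi g}{\Pi}+\sum_{y\in Y}b_yg(y)+\sum_{x\in X}b_x\bigl(c_xg(x)+g'(x)\bigr)=0\qquad\text{for all }g\in P_{\gamma-1}.
\end{equation*}
By the residue theorem, the first sum equals
\begin{equation*}
  -\sum_{z\in Y\cup Z}\frac{\psi(z)g(z)}{\Pi'(z)}-\sum_{x\in X}(h_xg)'(x).
\end{equation*}
The $\gamma$ values $g(z)$, $g(x)$, $g'(x)$ are coordinates on $P_{\gamma-1}$. So the system reads
\begin{equation*}
  \psi(z)=0\ \ (z\in Z),\qquad b_y=\frac{\psi(y)}{\Pi'(y)}\ \ (y\in Y),\qquad b_x=h_x(x),\ \ b_xc_x=h_x'(x)\ \ (x\in X).
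\end{equation*}
The chosen $\psi$ solves it with all $b_x$ and $b_y$ non-zero. Eliminate these unknowns and note that $(h_x'/h_x)(x)$ differs from $(\psi'/\psi)(x)$ by a constant. The independence of \eqref{eq:independent} then shows that the Jacobian has rank $\gamma$.

By the implicit function theorem, the system for $\A_\eps$ has a nearby real solution when $\eps$ is small. Its poles are distinct and have order $n_i$ at $p_i$. The relations at $q_x$ and $q_y$ are non-zero, and their last entries are non-zero because $\A_\eps\in\Omega_0$. This is a real solution of type $\vec n$, a contradiction.
\end{proof}

We can now combine the lower bound and the construction. Let $M_{\vec n}(\A)$ be the variety of complex solutions of type $\vec n$ with numbered poles, taken modulo translation.

\begin{theorem}
\label{th:main}
For every $a\ge2$ there is a non-empty Zariski open set $\Omega\subset\mathbb A$ with the following properties.
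\begin{enumerate}
\item A polynomial $\A\in\Omega$ has a complex solution of type $\vec n$ if and only if $\vec n$ is admissible.
\item In this case every component of $M_{\vec n}(\A)$ has dimension $N-s-2a+2$.
\item Every admissible type is the type of a real PH curve for all $\A$ in a non-empty open set of real polynomials.
\item If $\vec n$ is admissible with $\delta(\vec n)\ge2a-1$, which excludes only finitely many types, then a real $\A\in\Omega$ has a real solution of type $\vec n$ if and only if $s_2$ is even or $\A$ has a real inflection point.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Local conditions.} Let $\A\in\Omega_0$. Then $K_p(1)=0$ for all $p$, and $K_p(2)\ne0$ only at the $3\gamma=6a-6$ inflection points. So a solution has no simple poles and at most $6a-6$ double poles. If $s=1$, then \eqref{eq:lambda} gives $N\ge2a+1$. From now on we consider only types with these properties.

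Let $B$ be the variety of tuples of distinct points in which the double poles lie at inflection points. It is smooth of dimension $s_+$. The spaces $\bigoplus K_{p_i}(n_i)$ have constant dimension $\delta(\vec n)$ and form a vector bundle over $B$ with total space of dimension $w$. By Lemma~\ref{lem:kernel}, $M_{\vec n}(\A)$ is an open subset of the zero set of $\gamma$ equations on this space. So all its components have dimension at least $w-\gamma=N-s-2a+2$.

\emph{Necessity and dimension.} If $\delta(\vec n)>8a-12$, then $\Phi_D$ is surjective on all of $B$ by Theorem~\ref{th:dimension}. The dimension is then $w-\gamma$, and $w\ge8a-11\ge\gamma+1$.

Only finitely many types remain. Consider for them all $I$ and all $1\le e\le N$ with $w<\gamma+|I|+e$. By Lemma~\ref{lem:count}, the sets $S(\vec n,I,e)$ lie in proper subvarieties. Hence there is a non-empty Zariski open set $\Omega_1\subset\Omega_0$ over which no fiber of any of these sets is Zariski dense in $(\PP^1)^I$. For $I=\emptyset$ this means that the fiber is empty.

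Let $\A\in\Omega_1$ and let $M$ be a component of $M_{\vec n}(\A)$. Choose a maximal set $I$ such that the poles $p_i$, $i\in I$, are algebraically independent on $M$. Then the image of $M$ in $B$ has dimension $|I|$, and on this image $\ell(D)\ge e$ with $e=\max(1,\dim M-|I|)$. So the fiber of $S(\vec n,I,e)$ over $\A$ is dense, which forces $w\ge\gamma+|I|+e$. This gives both $w\ge\gamma+1$ and $\dim M\le w-\gamma$.

\emph{Existence for $\delta(\vec n)\ge\gamma+1$.} Let $\A\in\Omega_1$. The functionals of any $\gamma$ or fewer inflection points are linearly independent, since a dependence would give a solution of weight at most $\gamma$. Place the double poles at any $s_2$ inflection points and the other poles at generic points, and let $D=\sum n_ip_i$.

Each $D'\in\{D,D-p_1,\ldots,D-p_s\}$ satisfies $\delta(D')\ge\gamma$. Apply Lemma~\ref{lem:generic-poles} to the subspace $U\subset P_d$ annihilated by the relations of $D'$ at inflection points. It shows that $\Phi_{D'}$ is surjective. Hence $\ell(D-p_i)=\ell(D)-1$ for every $i$, and a generic solution bounded by $D$ has type $\vec n$.

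For real $\A$ we take the generic points real. A conjugation invariant set of $s_2$ inflection points exists if and only if $s_2$ is even or there is a real inflection point. Such a set yields a real solution, and the double poles of any real solution form such a set. This proves Item~4. Item~3 for these types follows, because having a simple real inflection point is an open condition. It is non-empty by Lemma~\ref{lem:flex} for $\A_0=t(t+\qi+\qj)(t+\qi)^{a-2}$ and $X=\{0\}$.

\emph{Existence for $\delta(\vec n)\le\gamma$.} Here Item~3 is Lemma~\ref{lem:real}. The set of $\A\in\Omega_0$ with $M_{\vec n}(\A)\neq\emptyset$ is constructible and contains an open set of real polynomials. It is therefore Zariski dense and contains a non-empty Zariski open set. We let $\Omega$ be the intersection of $\Omega_1$ with these finitely many sets.
\end{proof}

\begin{corollary}
\label{cor:minimal}
For generic real $\A$ of degree $a\ge2$, the minimal degree of a non-constant rational PH curve with tangent field $\A\qi\A^\ast$ is $2a+1$. It is attained by polynomial and by non-polynomial curves. A curve with $s$ poles has degree at least $2a-1+s$.
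\end{corollary}

\begin{proof}
The bounds are part of Theorem~\ref{th:main}. The curves $\int\vec F\,\mathrm dt$ and $\int t^{-d-2}\vec F\,\mathrm dt$ have degree $2a+1$.
\end{proof}

\section{Examples and Observations}
\label{sec:examples}

The following examples spell out the smallest cases and show that the qualifications in our statements are needed.

\begin{example}
Let $a=2$. A type with all $n_i\ge2$ and at most six double poles is admissible unless it is $(2)$, $(3)$, $(4)$ or $(2,2)$. The types of minimal degree are $(5)$ and $(3,2)$. For $a=3$ they are $(7)$, $(5,2)$ and $(4,3)$. The curves with one pole are Möbius reparametrizations of polynomial curves. Those with two poles are not, and by Theorem~\ref{th:main} a generic $\A$ has only finitely many of them, up to scaling and translation. They have $\delta(\vec n)=\gamma$, so they are missed if the pole of higher order is placed generically.
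\end{example}

\begin{example}
Genericity cannot be dropped from Corollary~\ref{cor:minimal}. For $\A=t^2+3t\qi+2\qj+\qk-1$, a curve from \cite{kozak14} that is revisited in \cite[Section~5]{kalkan22} has a cubic numerator and the denominator $t^2+1$. Its type is $(1,1,1)$ and its degree is $3<2a+1$.
\end{example}

\begin{example}
\label{ex:gap}
The polynomial $\A=t^2-(\qi+\qj)t+\qk$ of \cite[Example~5.1]{kalkan22} has
\begin{equation*}
  \vec F=(t^4-1)\qi+4t^2\qj+(2t^3-2t)\qk .
\end{equation*}
At $t=0$ the relations among $\vec f_0,\ldots,\vec f_4$ are spanned by $\vec f_1+\vec f_3=0$ and $\vec f_0+\vec f_4=0$. They correspond to $\lambda=t^{-2}+t^{-4}$ and $\lambda=t^{-1}+t^{-5}$. For $\alpha=t^3$ only the first is available, and for $\alpha=t^4$ both are. In either case the least degree of $\lambda$ is $-2$. Hence $\gap(t^3)=\gap(t^4)=2$, and the growth conjectured in \cite{kalkan22} is not always strict.
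\end{example}

\begin{example}
\label{ex:real}
Item~3 of Theorem~\ref{th:main} does not extend to all generic real $\A$. For $\A_0=(t+\qi+\qj)(t+\qi)^{a-1}$ the form $\Delta$ is a non-zero multiple of $(t^2+1)^{3a-3}$. So real polynomials near $\A_0$ have no real inflection point, and none of their real solutions has an odd number of double poles.
\end{example}

\section{Conclusion}

The existence criterion of \cite{kalkan22} is local, as it examines one root of the denominator at a time. Once the degree is prescribed, the poles are coupled by $2a-2$ linear conditions. For every spatial $\A$ these are independent as soon as $\delta(D)>8a-12$, and this bound is sharp. For generic $\A$, Theorem~\ref{th:main} determines all pole orders that any placement of the poles can achieve, together with the dimensions of the resulting families. Rational PH curves of degree below $2a+1$ therefore belong only to special spherical motions.

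Two questions remain open here. For the finitely many admissible types with $\delta(\vec n)\le2a-2$ we found an open set of real $\A$ with real solutions, but we did not describe the set of all such $\A$. We also did not impose regularity on the real line. It would be of interest to know the minimal degree of the closed regular curves of \cite{closed}.

\end{document}
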